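# Adaptive Certainty-Equivalence Control With Time-Varying Parameters: A Separation Principle and a Sharp Speed Limit

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how much is lost by not measuring the $l$ time-varying parameters of a general, linearly parameterized nonlinear plant. Suppose that a gain-scheduled feedback law is input-to-state stabilizing along all parameter paths of average speed $\nu$. We show that the same law, driven by a regulation-triggered least-squares identifier, is globally input-to-state stabilizing for all unknown parameter paths of speed $\mu<\nu/\sqrt{l+R^2/r^2}$. Here $R$ is the radius of the uncertainty set and $r$ is the margin by which the scheduling domain exceeds it. No excitation, observability, matching or growth condition is imposed, and no bound on the disturbance is known. We also show that no causal controller can replace the denominator by a number smaller than $\sqrt l$. With a larger constant, the principle extends to non-convex parameter sets and to parameters that jump.

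## 1. Introduction

*The Question.* Karafyllis and Krstic [1] showed that a plain certainty-equivalence (CE) controller can regulate a general nonlinear plant, provided that its least-squares (LS) identifier is triggered by the regulation error. Their parameter-observability assumption was removed in [2]. Both results require constant parameters and an undisturbed plant. Their proofs use exact linear equations for the parameter, which permit only finitely many changes of the estimate. Drift or disturbances destroy this mechanism, and robustness is examined there by simulation.

Plants that change are, however, a main reason for using adaptation. The natural benchmark for such plants is gain scheduling, in which the parameters are measured. Gain scheduling itself generally tolerates only a limited speed of variation [3]. We ask whether an adaptive controller can inherit the global stability and robustness of an arbitrary scheduled design, and how much of the tolerable speed it must give up.

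*Existing Adaptive Control Approaches.* For linear plants, tolerance of sufficiently slow variation is well established [4,5,6,7]. For nonlinear plants, global results with time-varying parameters rely on structure, such as strict-feedback form [8,9] or a parameter-independent Lyapunov function [10]. General nonlinear plants with constant parameters are treated in [1,2,11,12]. The recent CE predictive controller in [13] allows drift and noise, with semiglobal guarantees for open-loop stable plants and regional guarantees otherwise.

*Chasing Consistent Models.* The closest earlier work selects a model that explains the data and moves as little as possible. This idea was developed in [14] for constant parameters. Yu, Gupta and Wierman [15] applied it to discrete-time linear time-varying plants with a known disturbance bound. They use the Steiner point algorithm of [16], whose path length is at most $l$ times that of the true parameter, up to an additive constant. That algorithm stores a function of $l$ variables, and it allows arbitrary paths of bounded variation. A lower bound of $\sqrt l$ for the underlying geometric problem goes back to [17].

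*Our Approach and Contribution of the Paper.* We show that, when the true parameter has bounded speed, recursive LS attains the factor $\sqrt l$. Each LS update is bounded by the geometric mean of the covariance trace that it consumes and the innovation energy that it absorbs. Trace is supplied at rate $l$ and energy at rate $\mu^2$. The estimate therefore moves at average speed $\mu\sqrt l$, *regardless of the adaptation gain and of the size of the regressor*. The gain can then be raised until the adaptive loop closely follows a trajectory of the scheduled loop. This is why growth conditions are unnecessary.

We obtain three results, which to our knowledge are new:

* global input-to-state stability (ISS) of the CE loop, assuming only ISS of the scheduled loop (Theorem 4.1);
* optimality of the factor $\sqrt l$ among all causal controllers (Theorem 4.2);
* an extension to non-convex sets and jumps, which covers unknown, moving control directions (Theorem 4.3).

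Several ingredients are borrowed. Dead zones, leakage and projection are classical [18], as is the deterministic energy analysis of the Kalman filter (see, e.g., [19]). The trigger follows [1], the variable level resembles the zooming of [20], and Theorem 4.2 embeds the cube argument of [17] in a control system.

*Organization of the Paper.* Section 2 formulates the problem and Section 3 constructs the controller. The results are stated in Section 4, illustrated in Section 5 and proved in Section 6. Section 7 concludes.

*Notation.*

* $|\cdot|$ is the Euclidean or induced norm, a prime denotes transposition, and $|v|_M^2=v'Mv$.
* $\mathbb B(c,r)$ is the closed ball with center $c$ and radius $r$, and $\|d\|$ is the essential supremum of $|d(t)|$.
* $K_\infty$ and $KL$ are the usual classes of comparison functions [21].

## 2. Problem Formulation

Consider the system

$$\dot x=f(x,u)+g(x,u)\theta(t)+p(x,u)d(t),\qquad x\in\Re^n,\ u\in\Re^m,\ \theta(t)\in\Re^l, \tag{2.1}$$

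where $f,g,p$ are locally Lipschitz and $d$ is measurable and essentially bounded. The state is measured, while $\theta$ and $d$ are not.

Let $\Omega\subset\Re^l$ be a compact set of diameter $D$, and let $k:\Omega\times\Re^n\to\Re^m$ be locally Lipschitz. Define

$$F(\vartheta,\theta,d,x)=f(x,u)+g(x,u)\theta+p(x,u)d\quad\text{with } u=k(\vartheta,x).$$

The *scheduled loop*, in which the controller knows the parameter, is

$$\dot x=F(\vartheta(t),\vartheta(t),d(t),x). \tag{2.2}$$

Let $S(\nu,B)$ be the set of right-continuous, piecewise constant paths $\vartheta:\Re_+\to\Omega$ whose total variation on every interval $(t_1,t_2]$ is at most $\nu(t_2-t_1)+B$. This is the usual model of variation that is slow on average [7,22]. Our only assumption on the dynamics is the following, for some $\nu>0$.

**(H1)** *For every $B\ge0$ there exist $\beta\in KL$ and $\gamma\in K_\infty$ such that, for all $\vartheta\in S(\nu,B)$, every solution of (2.2) exists for all $t\geq 0$ and satisfies*

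$$|x(t)|\le\beta(|x(0)|,t)+\gamma(\|d\|).$$

Assumption (H1) concerns only the problem with measured parameters. It asks more than the stability for frozen parameters assumed in [1], which does not suffice when parameters move [3]. Proposition 4.4 gives a Lyapunov test for it. Dynamic scheduled controllers are covered by appending their states to $x$.

The prior knowledge about the parameter is as follows.

**(H2)** *The set $\Omega$ is convex. The path $\theta(\cdot)$ is Lipschitz with a known constant $\mu>0$ and takes values in a set $\Theta\subseteq\mathbb B(\theta^c,R)$, where $\theta^c\in\Omega$. Moreover, there is $r>0$ such that $\mathbb B(\theta,r)\subseteq\Omega$ for all $\theta\in\Theta$.*

## 3. Event-Triggered Identifier and Certainty-Equivalence Controller

Suppose that

$$\mu\sqrt{l+R^2/r^2}<\nu. \tag{3.1}$$

Select $\kappa\in(0,1)$ with $\mu^2(l/\kappa+R^2/r^2)\le\nu^2$, and set

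$$\varepsilon=\sqrt{\frac{1-\kappa}2},\qquad T=\frac{r\nu}{\mu^2},\qquad b=\mu^2+\frac{R^2}{T^2},$$

$$\bar W=\frac{(\mu T+D)^2+R^2}{T},\qquad B_0=\frac{rl}{2\kappa}+\frac{T\bar W}{2r}. \tag{3.2}$$

*The Identifier.* Regression data $(y_i,G_i)$ with $|G_i|\le\Gamma$ arrive with period $h\in(0,T]$. Put $\omega=1/(2T\Gamma^2)$, $\hat\theta_0=\theta^c$ and $P_0=TI$. Step $i$ is called *active* if $|y_i-G_i\hat\theta_i|>1$. Set $\omega_i=\omega$ on active steps and $\omega_i=0$ otherwise. With $Q_i=P_i+hI$, define

$$J_i(\vartheta)=|\vartheta-\hat\theta_i|^2_{Q_i^{-1}}+\frac h{T^2}|\vartheta-\theta^c|^2+\omega_i|y_i-G_i\vartheta|^2,$$

$$\hat\theta_{i+1}=\arg\min_{\vartheta\in\Omega}J_i(\vartheta),\qquad P_{i+1}^{-1}=Q_i^{-1}+\frac h{T^2}I+\omega_iG_i'G_i. \tag{3.3}$$

*The Event Trigger.* Let $\beta,\gamma$ be given by (H1) for $B=B_0+\nu T$, and fix $\lambda\in(0,1)$. For each *level* $s>0$, define

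$$\Lambda(s)=\beta(s,0)+s\ge2s,\qquad \rho(s)=\tfrac12\gamma^{-1}(\lambda s/4).$$

Select $\Delta(s)\ge1$, bounded on compact subsets of $(0,\infty)$, such that $\beta(s,\Delta(s))\le\lambda s/2$.

Time is divided into *epochs* $[\tau_j,\tau_{j+1})$ with levels $s_j$. Start from $\tau_0=0$ and any $s_0>0$ with $s_0\ge|x(0)|$, and set

$$\tau_{j+1}=\min\Big(\tau_j+\Delta(s_j),\ \inf\{t>\tau_j:|x(t)|=\Lambda(s_j)\}\Big),$$

$$s_{j+1}=\max\big(\lambda s_j,\ |x(\tau_{j+1})|\big). \tag{3.4}$$

*The Control Law.* Consider an epoch of level $s$, and drop the argument $s$ from $\Lambda,\rho,\Delta$. Choose $L\geq1$ so that, for $\vartheta,\theta\in\Omega$, $|d|\le2\rho$ and $|x|\le\Lambda$, both $|F|$ and $|g(x,k(\vartheta,x))|$ are at most $L$, and $F$ is $L$-Lipschitz in $x$. Set

$$\eta=\frac{\lambda s\,e^{-L\Delta}}{20\Delta},\qquad \Gamma=\frac L\eta,\qquad K=\frac{2(\bar W+b\Delta)}{\kappa\omega},$$

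$$h=\min\left\{T,\ \frac{\varepsilon\eta}{2L(L+\mu)},\ \frac{\eta\Delta}{L(K+1)}\right\}. \tag{3.5}$$

The identifier is re-initialized at $\tau_j$. With $t_i=\tau_j+ih$, the control during the epoch is

$$u(t)=k(\hat\theta_i,x(t)),\qquad t\in[t_i,t_{i+1}). \tag{3.6}$$

Let $x_i=x(t_i)$, and let $f_i,g_i,p_i$ be the values of $f,g,p$ at $(x_i,u(t_i))$. The data processed at time $t_{i+1}$ are

$$y_i=N_i^{-1/2}\Big(\frac{x_{i+1}-x_i}{h}-f_i\Big),\qquad G_i=N_i^{-1/2}g_i,\qquad N_i=\rho^2p_ip_i'+\eta^2I. \tag{3.7}$$

Notice that $|G_i|\le\Gamma$. The controller is finite-dimensional and injects no probing signal.

## 4. Statements of Stability Results

The first result is the separation principle.

**Theorem 4.1:** *Consider (2.1) under (H1), (H2) and (3.1). There exist $\tilde\beta\in KL$ and $\tilde\gamma\in K_\infty$ with the following property. For every path $\theta$ as in (H2), every $d$ and every $x(0)$, the solution of (2.1) with the controller (3.3)–(3.7) is unique and exists for all $t\ge0$. It has finitely many events and updates in every bounded interval, and it satisfies*

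$$|x(t)|\le\tilde\beta(s_0,t)+\tilde\gamma(\|d\|),\qquad t\ge0. \tag{4.1}$$

*If $\beta(s,t)=Me^{-\sigma t}s$ and $\gamma$ is linear, then for every $\sigma_1\in(0,\sigma)$ one can choose $\lambda,\Delta$ so that $\tilde\beta(s,t)=\tilde Me^{-\sigma_1t}s$ and $\tilde\gamma$ is linear.*

One may take $s_0=|x(0)|$ whenever $x(0)\ne0$. Estimate (4.1) contains no offset, so for $d=0$ the state converges to zero even though the parameters keep moving and are never identified.

If (H1) holds on every ball $\Omega$ with the same $\nu$, then $r$ can be taken arbitrarily large, and every speed $\mu<\nu/\sqrt l$ is tolerated on every bounded $\Theta$. The second result shows that the factor $\sqrt l$ is unavoidable, however large the margin.

A *causal controller* is any rule that determines $u(t)$ from the restriction of $x$ to $[0,t]$. It is *well posed* if, for each admissible parameter path, the closed loop has a solution on $\Re_+$, with locally integrable input, that is unique on every interval $[0,t]$.

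**Theorem 4.2:** *Let $l\ge1$, $0<R\le\bar R$ and $0<\nu<\mu\sqrt l$. There exist a plant (2.1) with $p=0$, a feedback law $k$ satisfying (H1) on $\Omega=\mathbb B(0,\bar R)$, and an initial state with the following property. For every well-posed causal controller there is a $\mu$-Lipschitz path $\theta:\Re_+\to\mathbb B(0,R)$ for which $|x(t)|\to\infty$.*

Thus, for concentric balls of radii $R$ and $R+r$, the worst-case factor by which the speed must be reduced lies between

$$\sqrt l\qquad\text{and}\qquad\sqrt{l+R^2/r^2}.$$

For $r=R$, these bounds are $\sqrt l$ and $\sqrt{l+1}$.

The third result dispenses with convexity and allows jumps.

**Theorem 4.3:** *Suppose that $\Theta$ is covered by balls $\mathbb B(\theta^j,r)$, $j=1,\dots,N$, with $\mathbb B(\theta^j,3r)\subseteq\Omega$. Suppose that (H1) holds with*

$$\nu\ge200N(l+D/r)\mu>0.$$

*Then a CE controller achieves the conclusions of Theorem 4.1 for all right-continuous paths $\theta:\Re_+\to\Theta$ that are $\mu$-Lipschitz between jumps and whose jumps are at least $r/\mu$ apart.*

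Hence, on any compact set in the interior of $\Omega$, adaptive control tolerates a positive speed whenever (H1) holds with some positive $\nu$. If (H1) holds for all $\nu$, then any prescribed speed can be tolerated.

The following test for (H1) is standard (compare [22]).

**Proposition 4.4:** *Let $V(\vartheta,x)$ be $C^1$ in $x$. Suppose that, for some $a_1,a_2,a_3\in K_\infty$ and $c,\sigma>0$, and for all $\vartheta,\tilde\vartheta\in\Omega$, $x$ and $d$,*

$$a_1(|x|)\le V(\vartheta,x)\le a_2(|x|),\qquad V(\tilde\vartheta,x)\le e^{c|\tilde\vartheta-\vartheta|}V(\vartheta,x),$$

$$\nabla_xV(\vartheta,x)F(\vartheta,\vartheta,d,x)\le-\sigma V(\vartheta,x)+a_3(|d|).$$

*Then (H1) holds for every $\nu<\sigma/c$.*

## 5. Example: An Unknown, Rotating Control Direction

Consider

$$\dot x_1=x_1^3+\theta(t)'x_2+d,\qquad \dot x_2=u,\qquad x_1\in\Re,\quad x_2,u\in\Re^2, \tag{5.1}$$

with $|\theta(t)|=1$. The uncertainty is unmatched, and the convex hull of the parameter set contains the non-stabilizable value $\theta=0$.

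Take $\Omega=\{1/2\le|\vartheta|\le3/2\}$ and $a>0$. Define

$$\psi=x_1^3+ax_1,\qquad \varphi=3x_1^2+a,\qquad \vartheta^\dagger=\vartheta/|\vartheta|^2,\qquad e=x_2+\psi\vartheta^\dagger.$$

Backstepping gives $V=\psi^2+|e|^2$ and

$$k(\vartheta,x)=-\varphi\psi\vartheta-\varphi(\vartheta'e-ax_1)\vartheta^\dagger-(a/2+2\varphi^2)e.$$

For frozen $\vartheta$,

$$\dot V=-2ax_1\varphi\psi+2\varphi\psi d-(a+4\varphi^2)|e|^2+2\varphi\,e'\vartheta^\dagger d.$$

We have $x_1\varphi\psi\ge\psi^2$ and $|\vartheta^\dagger|\le2$. Treating the cases $|x_1|\ge2|d|/a$ and $|x_1|<2|d|/a$ separately gives $\dot V\le-aV+a_3(|d|)$ for some $a_3\in K_\infty$.

The map $\vartheta\mapsto\vartheta^\dagger$ is $4$-Lipschitz on $\Omega$, so Proposition 4.4 applies with $\sigma=a$ and $c=8$. Use Theorem 4.3 with $r=1/6$, centers on the unit circle and $a$ sufficiently large. It follows that (5.1) can be made globally ISS for any prescribed speed of rotation.

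## 6. Proofs

### 6.1 Path Length of the Least-Squares Estimate

Let $\bar\theta_i$ be the unconstrained minimizer of $J_i$. Define

$$m_i=J_i(\bar\theta_i),\qquad \delta_i=\bar\theta_i-\hat\theta_{i+1},\qquad \phi_i=\kappa m_i+\frac{2r}T|\delta_i|.$$

These quantities can be computed from the data.

**Lemma 6.1:** *(a) For arbitrary data with $|G_i|\le\Gamma$, suppose that $i<j$ and*

$$\sum_{k=i}^{j-1}\phi_k\le\bar W+(j-i)hb. \tag{6.1}$$

*Then*

$$\sum_{k=i}^{j-1}|\hat\theta_{k+1}-\hat\theta_k|\le B_0+\nu(j-i)h, \tag{6.2}$$

*and at most $2(\bar W+(j-i)hb)/(\kappa\omega)$ of these steps are active.*

*(b) If there are $\theta_i\in\Theta$ with $|\theta_{i+1}-\theta_i|\le\mu h$ and $|y_i-G_i\theta_{i+1}|\le\varepsilon$ for all $i$, then (6.1) holds for all $i<j$.*

**Proof:** Since $(T+h)^{-1}+hT^{-2}\ge T^{-1}$, induction gives $P_i\le TI$. Hence $Q_i\le2TI$.

(a) Write the last two terms of $J_i$ as $|\zeta-\Phi(\vartheta-\hat\theta_i)|^2$, and put $\Sigma=I+\Phi Q_i\Phi'$. The LS formulas give

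$$\bar\theta_i-\hat\theta_i=Q_i\Phi'\Sigma^{-1}\zeta,\qquad m_i=\zeta'\Sigma^{-1}\zeta,\qquad Q_i-P_{i+1}=Q_i\Phi'\Sigma^{-1}\Phi Q_i.$$

The Cauchy–Schwarz inequality yields

$$|\bar\theta_i-\hat\theta_i|^2\le m_i\,\mathrm{tr}(Q_i-P_{i+1}).$$

By Young's inequality,

$$|\hat\theta_{i+1}-\hat\theta_i|\le\frac r{2\kappa T}\mathrm{tr}(Q_i-P_{i+1})+\frac T{2r}\phi_i.$$

The traces telescope, and their sum over $j-i$ steps is at most $lT+(j-i)hl$. Together with (6.1), this gives (6.2), because

$$\frac{rl}{2\kappa T}+\frac{Tb}{2r}=\frac\nu2+\frac{\mu^2}{2\nu}\Big(\frac l\kappa+\frac{R^2}{r^2}\Big)\le\nu.$$

On an active step, dropping the middle term of $J_i$ gives

$$m_i\ge\omega\,|y_i-G_i\hat\theta_i|^2_{(I+\omega G_iQ_iG_i')^{-1}}\ge\frac{\omega}{1+2T\omega\Gamma^2}=\frac\omega2.$$

Thus $\omega_i\le2m_i$ on every step, and (6.1) gives the bound on the number of active steps.

(b) Put $e_i=\theta_i-\hat\theta_i$, $W_i=|e_i|^2_{P_i^{-1}}$ and $Z=P_{i+1}^{-1}$. We have $J_i(\vartheta)=m_i+|\vartheta-\bar\theta_i|_Z^2$. Optimality of $\hat\theta_{i+1}$ on the convex set $\Omega$ means that

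$$(\vartheta-\hat\theta_{i+1})'Z\delta_i\le0\qquad\text{for all }\vartheta\in\Omega.$$

If $\delta_i\neq0$, then (H2) allows the choice $\vartheta=\theta_{i+1}+rZ\delta_i/|Z\delta_i|$. In all cases, therefore,

$$-e_{i+1}'Z\delta_i\ge r|Z\delta_i|\ge r|\delta_i|/T.$$

Expanding $J_i(\theta_{i+1})=m_i+|e_{i+1}-\delta_i|_Z^2$, we obtain

$$J_i(\theta_{i+1})\ge m_i+W_{i+1}+2r|\delta_i|/T.$$

The last two terms of $J_i(\theta_{i+1})$ sum to at most $hR^2/T^2+\omega_i\varepsilon^2$, and $\omega_i\varepsilon^2\le(1-\kappa)m_i$. Consequently,

$$W_{i+1}+\phi_i\le|\theta_{i+1}-\hat\theta_i|^2_{Q_i^{-1}}+hR^2/T^2. \tag{6.3}$$

We apply the inequality $|v+w|^2_{(P_i+hI)^{-1}}\le|v|^2_{P_i^{-1}}+|w|^2/h$ twice, each time with $v+w=\theta_{i+1}-\hat\theta_i$. The choice $v=e_i$ gives

$$W_{i+1}+\phi_i\le W_i+hb. \tag{6.4}$$

The choice $v=(1-h/T)e_i$ has $|w|\le h(\mu+D/T)$, and gives

$$W_{i+1}\le(1-h/T)W_i+(h/T)\bar W.$$

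Since $W_0\le R^2/T\le\bar W$, it follows that $W_i\le\bar W$ for all $i$. Summing (6.4) proves (6.1). ◁

### 6.2 Comparison With the Scheduled Loop

Call a completed step *exceptional* if it is active or if $\theta$ jumps in $(t_i,t_{i+1}]$. Jumps occur only in Theorem 4.3. Define $\alpha(s)=\varepsilon\rho(s)/2$, a function of class $K_\infty$.

**Lemma 6.2:** *Consider an epoch of level $s$, and suppose that $\|d\|\le\alpha(s)$.*

*(a) Every completed step without a jump satisfies $|y_i-G_i\theta(t_{i+1})|\le\varepsilon$.*

*(b) Suppose that the estimate, held constant after the epoch, belongs to $S(\nu,B)$, and that at most $K$ steps are exceptional. Then the epoch has length $\Delta(s)$ and ends with $|x|\le\lambda s$.*

**Proof:** Shift time so that the epoch is $[0,\tau)$. By (3.4), $|x(0)|\le s$ and $|x(t)|\le\Lambda$ throughout the epoch. Put $E=L(L+\mu)$, so that $Eh\le\varepsilon\eta/2$.

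(a) On a step without a jump we have $|x(t)-x_i|\le Lh$. Hence, almost everywhere,

$$|\dot x(t)-F(\hat\theta_i,\theta(t_{i+1}),d(t),x_i)|\le Eh. \tag{6.5}$$

Let $\bar d_i$ be the mean of $d$ over the step. Averaging (6.5) gives

$$\frac{x_{i+1}-x_i}h=f_i+g_i\theta(t_{i+1})+p_i\bar d_i+n_i,\qquad|n_i|\le Eh. \tag{6.6}$$

Since $|N_i^{-1/2}p_i|\le1/\rho$ and $|N_i^{-1/2}|\le1/\eta$, assertion (a) follows.

(b) On a non-exceptional step, the vector $z_i=(x_{i+1}-x_i)/h-f_i-g_i\hat\theta_i$ satisfies $z_i'N_i^{-1}z_i\le1$. Define

$$\hat d_i=\rho^2p_i'N_i^{-1}z_i,\qquad \hat n_i=\eta^2N_i^{-1}z_i.$$

Then $z_i=p_i\hat d_i+\hat n_i$ and $|\hat d_i|^2/\rho^2+|\hat n_i|^2/\eta^2\le1$.

On this step, set $v(t)=d(t)-\bar d_i+\hat d_i$, so that $|v(t)|\le2\rho$. By (6.6),

$$F(\hat\theta_i,\theta(t_{i+1}),d(t),x_i)=F(\hat\theta_i,\hat\theta_i,v(t),x_i)+\hat n_i-n_i.$$

Combining this with (6.5), we get

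$$|\dot x-F(\hat\theta_i,\hat\theta_i,v,x)|\le\eta+3Eh\le3\eta.$$

Set $v=0$ at all other times. On exceptional steps, and on a final incomplete step, the same difference is at most $2L$. Therefore (3.5) gives

$$\int_0^\tau|\dot x-F(\hat\theta,\hat\theta,v,x)|\,dt\le3\eta\Delta+2Lh(K+1)\le\frac{\lambda s}4e^{-L\Delta}. \tag{6.7}$$

Let $\xi$ solve (2.2) with parameter path $\hat\theta$, disturbance $v$ and $\xi(0)=x(0)$. By (H1),

$$|\xi(t)|\le\beta(s,t)+\lambda s/4<\Lambda.$$

Gronwall's inequality and (6.7) give $|x-\xi|\le\lambda s/4$ on $[0,\tau]$. Thus

$$|x(t)|\le\beta(s,t)+\lambda s/2<\Lambda.$$

The trigger is therefore not activated. Hence $\tau=\Delta$ and $|x(\tau)|\le\lambda s$. ◁

### 6.3 Proof of Theorem 4.1

In each epoch the state is confined to a ball and the sampling period is a positive constant. The solution therefore exists and is unique up to the end of the epoch.

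Let $s^*=\alpha^{-1}(\|d\|)$, and suppose that $s_j\ge s^*$. By Lemma 6.2(a) and Lemma 6.1, the epoch has at most $K$ active steps. An interval of length $t$ contains at most $t/h+1$ updates, so (6.2) and $h\le T$ show that the estimate belongs to $S(\nu,B_0+\nu T)$. Lemma 6.2(b) now gives

$$s_j\ge s^*\quad\Longrightarrow\quad \tau_{j+1}=\tau_j+\Delta(s_j),\quad s_{j+1}=\lambda s_j. \tag{6.8}$$

If $s_j<s^*$, then (3.4) gives $s_{j+1}\le\Lambda(s^*)$. Hence, from the first index at which $s_j<s^*$, all levels are at most $\Lambda(s^*)$, and

$$|x(t)|\le\Lambda(\Lambda(s^*))=:\tilde\gamma(\|d\|).$$

In particular, the levels are bounded. An epoch that ends early at least doubles the level, so only finitely many such epochs can occur consecutively. Every other epoch lasts at least one unit of time. Thus $\tau_j\to\infty$.

Before the level first falls below $s^*$, (6.8) gives $|x(t)|\le\Lambda(\lambda^js_0)$ on the $j$-th epoch, whose length is $\Delta(\lambda^js_0)$. This bound is independent of $\theta$ and $d$, and it never exceeds $\Lambda(s_0)$. It tends to zero uniformly for bounded $s_0$, since $\Delta$ is bounded on compact subsets of $(0,\infty)$. It therefore has a $KL$ majorant $\tilde\beta(s_0,t)$ (see the proof of [21, Lemma 4.5]). This proves (4.1).

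In the exponential case, take a constant $\Delta\geq1$ with $2Me^{-\sigma\Delta}\le e^{-\sigma_1\Delta}$, and put $\lambda=e^{-\sigma_1\Delta}$. Then $\Lambda$, $\alpha$ and $\tilde\gamma$ are linear, and one may take $\tilde M=(M+1)/\lambda$. ◁

### 6.4 Proof of Theorem 4.2

The symbols introduced in this proof are local to it.

*Step 1: The plant.* Choose $\nu_1\in(\nu,\mu\sqrt l)$ and then $\epsilon\in(0,1)$ such that, with $c=1+3\epsilon$,

$$c\nu<(1-\epsilon)\nu_1,\qquad \nu_1<(1-\epsilon)^2\mu\sqrt l. \tag{6.9}$$

Set $\delta=(1-\epsilon)\mu\tau/\sqrt l$ and $b=\delta/\epsilon$, where $\tau>0$ is so small that $\sqrt l\,(b+\delta)\le R$.

Divide $[0,\tau]$ into an initial *blind interval* of length $(1-\epsilon)\tau$ and $l$ consecutive *windows* $I_j=[t_j,t_j+\sigma]$, where $\sigma=\epsilon\tau/l$. Let $A:\Re\to\Re^l$ be $\tau$-periodic and zero on the blind interval. On $I_j$, let it equal $\psi(t-t_j)$ times the $j$-th unit vector, where $\psi(t)=\sin^2(\pi t/\sigma)$.

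For $q\in\Re^2$, define the Lipschitz map

$$a(q)=\min(1,|q|)\,A\Big(\frac{\tau\arg q}{2\pi}\Big),\qquad a(0)=0.$$

Finally, put

$$C=\frac8{3\sigma}\Big(1+\frac\pi\sigma\Big),\qquad M=\max\Big\{\frac{c\bar R}\epsilon,\ 2\nu_1,\ \frac{c\nu_1}{2C}\Big\},$$

and $\chi(y)=\max(-1,\min(1,y/M))$. The plant has states $y,w\in\Re$, $z\in\Re^l$, $q\in\Re^2$ and input $u\in\Re^l$:

$$\begin{aligned}
\dot y&=-\nu_1\chi(y)+|u|+C|w|,\\
\dot z&=u,\\
\dot w&=-w+a(q)'\big(\chi(y)\theta-z\big),\\
\dot q&=\big(2|\chi(y)|-1-|q|^2\big)q+\frac{2\pi}\tau(-q_2,q_1)'.
\end{aligned} \tag{6.10}$$

*Step 2: Gain scheduling succeeds.* Let $\xi=\chi(y)\vartheta-z$, use the feedback $u=(2C/\epsilon)\xi$, and define

$$U=|y|+c|\xi|+2C|w|.$$

Between jumps of $\vartheta$ we have, almost everywhere,

$$\tfrac d{dt}|\xi|\le-|u|+\tfrac{\bar R}M|\dot y|,\qquad \tfrac d{dt}|w|\le-|w|+|\xi|.$$

Since $c\bar R/M\le\epsilon$, these inequalities give

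$$\dot U\le-(1-\epsilon)\nu_1|\chi(y)|-2C|\xi|-(1-\epsilon)C|w|\le-(1-\epsilon)\nu_1\chi(U).$$

The last step uses $\chi(U)\le|\chi(y)|+(U-|y|)/M$ and the choice of $M$. A jump of $\vartheta$ of size $J$ increases $U$ by at most $c\chi(U)J$.

The function $\Psi(U)=\int_M^U ds/\chi(s)$ is an increasing, concave bijection from $(0,\infty)$ to $\Re$. Thus, for $\vartheta\in S(\nu,B)$ and as long as $U>0$,

$$\Psi(U(t))\le\Psi(U(0))+cB-\big((1-\epsilon)\nu_1-c\nu\big)t.$$

Once $U$ is zero, it remains zero. Moreover, $U$ is equivalent to $|(y,z,w)|$, uniformly in $\vartheta\in\Omega$. By (6.9), this yields a $KL$ estimate for $(y,z,w)$. Since

$$\tfrac d{dt}|q|\le-|q|+2|y|/M,$$

a $KL$ estimate holds for the whole state. This proves (H1).

*Step 3: The cost of a window.* Start from $y(0)=M+\nu_1\tau$, $q(0)=(1,0)'$, $z(0)=0$, $w(0)=0$ and $\theta(0)=0$.

Consider a period at whose beginning $y\ge y(0)$ and $q=(1,0)'$. Since $\dot y\ge-\nu_1$, we have $y\ge M$ throughout the period, for every input and parameter path. Hence $\chi(y)=1$ and $a(q(t))=A(t)$. Measure time from the beginning of this period.

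If $\theta_j$ is constant on $I_j$, then $\dot w+w=\psi(\theta_j-z_j)$ there. Multiplying by $\psi$ and integrating by parts gives

$$\int_{I_j}\psi^2(\theta_j-z_j)\,dt=\int_{I_j}(\psi-\dot\psi)w\,dt.$$

Now $\int_{I_j}\psi^2=3\sigma/8$, $|\psi-\dot\psi|\le1+\pi/\sigma$ and $|z_j(t)-z_j(t_j)|\le\int_{I_j}|u|$. Therefore

$$\int_{I_j}(|u|+C|w|)\,dt\ge|\theta_j-z_j(t_j)|. \tag{6.11}$$

*Step 4: Every causal controller fails.* During the blind interval, move each coordinate linearly from its old value $\theta_j^-$ to a new value $\theta_j^+\in\{\theta_j^-\pm\delta\}$. Keep $\theta$ constant during the windows. For any choice of signs, the speed is at most $\mu$.

Before time $t_j$, the right-hand side of (6.10) does not involve the signs with indices $j,\dots,l$ of the current period. By causality and uniqueness, $z_j(t_j)$ is independent of these signs. We may therefore choose the signs successively, so that $\theta_j^+$ maximizes

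$$|\theta_j^+-z_j(t_j)|-\frac{(\theta_j^+)^2}{2b}.$$

The maximum is at least the average over the two choices. Hence

$$|\theta_j^+-z_j(t_j)|\ge(1-\epsilon/2)\delta+\frac{(\theta_j^+)^2-(\theta_j^-)^2}{2b}. \tag{6.12}$$

If $|\theta_j^-|>b$, the quadratic terms of the two choices differ by more than $2\delta$, so the inward move is selected. Thus $|\theta_j|\le b+\delta$ at all times, and $|\theta|\le R$.

Sum (6.11) and (6.12) over the windows of the first $i$ periods. The quadratic terms telescope to a non-negative number, and so

$$y(i\tau)\ge y(0)+i\tau\big((1-\epsilon)^2\mu\sqrt l-\nu_1\big).$$

By (6.9), the hypothesis of Step 3 holds again in the next period. The construction continues indefinitely, and $y(t)\to\infty$. ◁

### 6.5 Proof of Theorem 4.3

For each $j$, form the identifier (3.3) with center $\theta^j$, uncertainty set $\mathbb B(\theta^j,2r)$ and constraint set $\mathbb B(\theta^j,3r)$. In (3.2), use radius $2r$, diameter $6r$, $\kappa=1/2$ and speed $\nu_0=\mu\sqrt{2l+4}\le3l\mu$. The resulting constants are independent of $j$, and $B_0\le45rl$.

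Each epoch starts with the first identifier. Along a run of an identifier, compute

$$\pi_0=0,\qquad \pi_{i+1}=\max(0,\pi_i+\phi_i-hb).$$

If $\pi_{i+1}>\bar W$, discard that update and start the next identifier, in cyclic order, from its initial condition. All blocks of retained steps within a run then satisfy (6.1). Conversely, a run that satisfies (6.1) on all blocks is not terminated.

Suppose that $\|d\|\le\alpha(s)$. Consider an open interval within the epoch, of length at most $r/\mu$, on which $\theta$ has no jump. On this interval, $\theta$ stays in some ball $\mathbb B(\theta^j,2r)$. By Lemmas 6.2(a) and 6.1(b), a run of identifier $j$ that starts in the interval cannot be terminated in it. The interval therefore contains at most $N$ restarts.

A half-open interval of length $r/\mu$ contains at most one jump, and hence at most $2N+2\le4N$ restarts. An interval of length $t$ thus contains at most

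$$n(t)=4N(\mu t/r+1)$$

restarts. By Lemma 6.1(a), the variation of the estimate on it is at most

$$\nu_0(t+T)+(n(t)+1)B_0+n(t)D\le\nu t+B,$$

where $B=\nu_0T+(4N+1)B_0+4ND$. The number of exceptional steps in the epoch is at most

$$K=\frac{2\big((n(\Delta)+1)\bar W+b\Delta\big)}{\kappa\omega}+n(\Delta)+\frac{\mu\Delta}r+1.$$

The number $B$ is independent of the level, and $K$ is independent of $h$. Use these values in the construction of Section 3. Lemma 6.2(b) then gives (6.8), and the rest of Section 6.3 applies unchanged. ◁

### 6.6 Proof of Proposition 4.4

A jump of size $J$ multiplies $V$ by at most $e^{cJ}$. For $\vartheta\in S(\nu,B)$ and $\sigma_0=\sigma-c\nu>0$, variation of constants therefore gives

$$a_1(|x(t)|)\le e^{cB}\Big(e^{-\sigma_0t}a_2(|x(0)|)+\frac{a_3(\|d\|)}{\sigma_0}\Big).$$

This implies (H1). ◁

## 7. Concluding Remarks

For linearly parameterized nonlinear plants, robust adaptive control with moving parameters reduces to gain scheduling. In the worst case, not measuring the parameters costs a factor $\sqrt l$ in tolerable speed, and recursive least squares attains this factor up to the margin term $R^2/r^2$.

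The results assume exact state measurements and a known speed bound. The sampling periods (3.5) come from Gronwall's inequality and are conservative. We have not determined whether the margin term is necessary, and the constant in Theorem 4.3 is not claimed to be sharp. Output feedback is not treated.
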